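\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp relaxation and exponential tails for Boltzmann]{Sharp relaxation rates and exponentially-tailed regularity for the Boltzmann equation with integrable angular kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

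\begin{abstract}
We consider the homogeneous Boltzmann equation in dimension $d\geq2$ with collision kernel $|u|^{\gamma}b(\cos\theta)$, where $b\geq0$ is any nonzero integrable function. For $\gamma\in(0,2]$ we prove that measure solutions of finite energy relax to equilibrium at every exponential rate which is at most the spectral gap and is less than the minimal collision frequency. The bound is linear in the initial distance to equilibrium, and neither restriction on the rate can be removed. If $b$ has a logarithmic moment, we also prove the exponential lower bound conjectured by Lu and Mouhot. Finally, for $\gamma\in[0,2]$, relaxation takes place at the same rates in the exponentially weighted space $W^{s,p}$ of the initial datum, for all $s\geq0$ and $p\in[1,\infty]$, without loss in the weight. Gaussian weights are allowed throughout the open range in which Gaussian moments stay bounded.
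\end{abstract}

\maketitle

\section{Introduction}
This paper is about the speed at which solutions of the homogeneous Boltzmann equation approach equilibrium, and the norms in which they do so, when nothing but integrability is known about the angular kernel. The equation is
\begin{equation}\label{HBE}
\partial_tF=Q(F,F),\qquad (t,v)\in\R^+\times\R^d,\quad d\geq2,
\end{equation}
where $Q=Q^+-Q^-$ acts on measures by
\begin{gather*}
\int\phi\,dQ^+(g,G)=\iiint\phi(v')\,|u|^\gamma b(\hat u\cdot\sigma)\,d\sigma\,dg(v)\,dG(v_*),\\
Q^-(g,G)=\nu_G\,g,\qquad \nu_G:=G*|\cdot|^\gamma.
\end{gather*}
Here $\gamma\in[0,2]$, $\sigma\in\Sp$, and
\[
u=v-v_*,\qquad v'=\frac{v+v_*+|u|\sigma}{2},\qquad v_*'=\frac{v+v_*-|u|\sigma}{2},\qquad \cos\theta=\hat u\cdot\sigma .
\]
Our standing hypothesis is that $b\geq0$ is integrable on the sphere and not zero. After symmetrization and a change of time scale, $b$ is supported in $[0,1]$ and $\|b\|_{L^1(\Sp)}=1$. A nonzero, nonnegative measure of finite mass and energy, other than a Dirac mass, can be translated and scaled into
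\[
\cP:=\Big\{F\geq0\;\Big|\;\int(1,v,|v|^2)\,dF=(1,0,d)\Big\}.
\]
Solutions will take values in $\cP$, and the equilibrium is $M=(2\pi)^{-d/2}e^{-|v|^2/2}$. The linearized operator is
\[
Lg=Q(g,M)+Q(M,g)=-\nu_Mg+Kg,\qquad Kg:=Q^+(g,M)+Q(M,g).
\]
Let $\lambda_0$ be its spectral gap in $\cH:=\{g\,|\,\int|g|^2M^{-1}<\infty\}$, and let $\nu_0:=\min\nu_M=\nu_M(0)$. Then $0<\lambda_0\leq\nu_0$, see Lemma \ref{gap}. We call a rate $\lambda$ \emph{admissible} if
\begin{equation}\label{adm}
0<\lambda\leq\lambda_0\qquad\text{and}\qquad\lambda<\nu_0.
\end{equation}
Thus all rates below the gap are admissible, and so is the gap itself unless $\lambda_0=\nu_0$.

Exponential relaxation for hard potentials goes back to Arkeryd \cite{Ar}. Mouhot \cite{Mo} reached the rates \eqref{adm} for $L^2$ data, $\gamma\in(0,1]$ and a class of kernels $b$ bounded above and below. His endpoint $\lambda=\lambda_0$ rests on the inequality $\lambda_0<\nu_0$. Building on this, Lu and Mouhot \cite[Theorem 1.5]{LM2} obtained
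\[
\|F_t-M\|_2\leq Ce^{-\lambda_0t}\|F_0-M\|_2^{1/2},\qquad \|G\|_k:=\int\la v\ra^kd|G|,
\]
for measure data, when $d\geq3$, $0<\gamma\leq\min\{2,d-2\}$ and $0<\inf b\leq\sup b<\infty$. Alonso, Gamba and Taskovi\'c \cite[Theorem 5.2]{AGT} allowed unbounded $b$ and obtained all rates $\lambda<\lambda_0$, assuming $\inf b>0$, $\gamma\in(0,1]$ and finite entropy. Our first result, Theorem \ref{Tupper}, needs none of these hypotheses: for $\gamma\in(0,2]$, $F_0\in\cP$ and admissible $\lambda$,
\begin{equation}\label{upper}
\|F_t-M\|_2\leq Ce^{-\lambda t}\|F_0-M\|_2,\qquad t\geq0,
\end{equation}
with $C$ independent of $F_0$. No kernel allows $\lambda>\lambda_0$. One might expect that $\lambda=\lambda_0$ is always allowed, but Proposition \ref{threshold} gives an explicit counterexample.

In the opposite direction, \cite[Theorem 1.7]{LM2} bounds the distance to equilibrium from below by a multiple of $\exp(-Ct^{2/(2-\gamma)})$, or by a double exponential if $\gamma=2$. It is conjectured in \cite[Remarks 1.8]{LM2} that the true lower bound is exponential. In Theorem \ref{Tlower} we prove
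\begin{equation}\label{lower}
\|F_t-M\|_0\geq\big(\tfrac14\|F_0-M\|_0\big)^{C(1+t)},\qquad t\geq0,
\end{equation}
provided that
\begin{equation}\label{logb}
\int_{\Sp}b(\cos\theta)\,|\log\theta|\,d\sigma<\infty.
\end{equation}
This includes every $b\in L^q$ with $q>1$, hence all the kernels in the upper bound of \cite{LM2}. We do not know whether \eqref{logb} can be dropped. It is used nowhere else.

Propagation of exponential tails was studied in \cite{B2,ACGM,AG2,PT} for moments, in \cite{GPV} for pointwise bounds and in \cite{AG1} for integer derivatives; see \cite{MV} for polynomial weights. For integrable $b$, the closest results are \cite[Theorems 3.1, 3.3, 4.2 and Corollary 4.1]{AGT}. They propagate $L^p$ norms with weight $e^{a\la v\ra^\alpha}$, $\alpha\leq2$, and Sobolev norms when $p\in\{2,\infty\}$, $\alpha\leq1$, $\gamma\leq1$. In each case $a$ has to be decreased. Theorem \ref{Treg} covers all $s\geq0$, $p\in[1,\infty]$, $\gamma\in[0,2]$ and $\alpha\in(0,2]$, and gives
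\[
f_0\in W^{s,p}\big(e^{a\la v\ra^\alpha}\big)\quad\Longrightarrow\quad\|f_t-M\|_{W^{s,p}(e^{a\la v\ra^\alpha})}\leq Ce^{-\lambda t}
\]
with the same $a$ on both sides. Here $a>0$ is arbitrary if $\alpha<2$. If $\alpha=2$ it is subject to a moment condition which is necessary up to the endpoint.

The argument has four steps.\vspace{4pt}

1) Two successive collisions turn weak convergence of measures into strong convergence. This reduces the dynamics far from equilibrium to eternal solutions, which we show to be Maxwellian. The use of iterated gain operators is due to \cite{Ab,LM2}.\vspace{4pt}

2) Near equilibrium we split $L$ in the manner of \cite{Mo,GMM,AGT}, keeping track of the constants and allowing complex time.\vspace{4pt}

3) The solution is then holomorphic in a region close enough to a half-plane to exclude super-exponential decay.\vspace{4pt}

4) By translation invariance, finite differences of the solution solve a linearized equation. This replaces the fractional commutators of \cite{AGT}.\vspace{4pt}

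The first step uses compactness. For this reason our constants $C$, unlike those of \cite{Mo,LM2}, are not explicit.

\subsection{Outline of the paper}
Section 2 collects the estimates on the collision operator. Sections 3 and 4 prove \eqref{upper} and \eqref{lower}. Section 5 treats weighted Lebesgue and Sobolev norms. The Appendix contains the facts on the spectral gap and the counterexample.

\subsection{Notation}
We write $\la v\ra=\sqrt{1+|v|^2}$, $\omega=\la v\ra^\gamma$, $h=F-M$ and $\|g\|_{L^p(w)}=\|wg\|_{L^p}$. The space $\cM(w)$ consists of the measures with $\int w\,d|G|<\infty$. The orthogonal projection of $\cH$ onto $\operatorname{span}\{M,v_jM,|v|^2M\}$ is $\Pi$; it extends to measures with $\|G\|_2<\infty$. Given $\alpha\in(0,2]$, we put, for $a>0$ and $|y|\leq1$,
\[
m_a=e^{a\la v\ra^\alpha},\qquad m_{a,y}(v)=\min_{0\leq r\leq1}m_a(v+ry),\qquad\tau_yg=g(\cdot+y),\qquad D_y=\tau_y-1.
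\]
For $s=k+\varsigma$, with $k$ an integer and $0\leq\varsigma<1$, we use the Sobolev--Slobodeckij norm
\[
\|g\|_{W^{s,p}(m_a)}=\sum_{|\beta|\leq k}\|\partial^\beta g\|_{L^p(m_a)}+\sum_{|\beta|=k}\Big\||y|^{-\varsigma}\|D_y\partial^\beta g\|_{L^p(m_{a,y})}\Big\|_{L^p(|y|\leq1,\,|y|^{-d}dy)},
\]
without the second sum if $\varsigma=0$. For $p=2$, $\alpha\leq1$ and small $a$ this is the space $H^s_{exp}$ of \cite{AGT}. Faster weights call for a local norm, since the kernel of $(1-\Delta)^{s/2}$ in general decays only exponentially. We also set
\[
X_a=L^p(m_{a,y}),\qquad X_a^+=L^p(m_{a,y}\,\omega^{1/p}),\qquad X_a^-=L^p(m_{a,y}\,\omega^{-1/p'}),
\]
where for $p=1$ the corresponding spaces of measures are meant. Given $\mu\geq0$ and $T\leq\infty$,
\[
\|g\|_{\cY_a(T)}=\sup_{0\leq t\leq T}e^{\mu t}\|g(t)\|_{X_a}+\|e^{\mu t}g\|_{L^p(0,T;X_a^+)},\qquad\|S\|_{\cZ_a(T)}=\|e^{\mu t}S\|_{L^p(0,T;X_a^-)}.
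\]
The constants of Section 2 are uniform in $y$. Afterwards $y=0$, except when a difference $D_y$ is being estimated.

\section{Basic lemmas and splitting of the collision operator}
We take the following results from the literature.
\begin{itemize}
\item[(F1)] For $\gamma\in(0,2]$ and $F_0\in\cP$ there is a unique solution in $\cP$ which is continuous for $\|\cdot\|_2$ and $C^1$ for $\|\cdot\|_0$. It has a density if $F_0$ does, and it is always a weak limit of solutions in $\cP$ with densities \cite[Theorem 1.5]{LM1}. For $\gamma=0$ the operator $Q$ is bounded and well-posedness is classical.
\item[(F2)] For $\gamma\in(0,2]$, $\sup_{t\geq1}\int e^{c|v|^\gamma}dF_t\leq C$, with $c,C>0$ depending only on $d,\gamma,b$. This is \cite[Theorem 1]{ACGM}, extended to measures by (F1).
\item[(F3)] For $\gamma\in[0,2]$ and $\alpha\in(0,2]$, if $\|f_0\|_{L^1(m_{a_o})}\leq C_o$, then $\sup_t\|f_t\|_{L^1(m_a)}\leq C$, with $a,C>0$ depending only on $a_o,C_o,\alpha,d,\gamma,b$. See \cite{ACGM,AG2,PT} and the case $p=1$ of \cite[Theorems 3.1 and 3.3]{AGT}.
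\item[(F4)] (H theorem, see \cite{V}.) If $H(f_0)=\int f_0\log f_0$ is finite, then $H(f_t)+\int_0^t\mathcal D(f_s)ds\leq H(f_0)$, where $\mathcal D(f)=\frac14\iiint|u|^\gamma b\,(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}$. The only density in $\cP$ with $f'f_*'=ff_*$ for a.e.\ $(v,v_*,\sigma)$ is $M$.
\end{itemize}

The first lemma is the usual bound on the collision frequency. We leave out the point $v_*=v$, which matters when $\gamma=0$.

\begin{lemma}[Lower bound]\label{Lnu}
If $F\in\cP$ and $\|F\|_4\leq C_o$, then $\int_{v_*\neq v}|v-v_*|^\gamma dF(v_*)\geq c\,\omega(v)$, with $c=c(C_o)>0$.
\end{lemma}
\begin{proof}
We have $\int|u|^2dF(v_*)\geq\la v\ra^2$ and $\int|u|^4dF(v_*)\leq C_o\la v\ra^4$. By the Paley--Zygmund inequality, $F\{v_*:|u|\geq\la v\ra/2\}\geq9/(16C_o)$.
\end{proof}

Next comes a weighted form of Young's inequality for $Q^+$, compare \cite{ACG}. Its feature is that the second argument may carry a strictly weaker weight.

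\begin{lemma}[Upper bound]\label{Lbil}
There is $\kappa=\kappa(\alpha)\leq1$, with $\kappa<1$ if $\alpha<2$, such that for every $a'>\kappa a$
\begin{equation}\label{bil1}
\|Q^\pm(g,G)\|_{X_a^-}\leq C\|g\|_{X_a^+}\|G\|_{\cM(m_{a'})}.
\end{equation}
Let $\hat a=a$ if $\alpha<2$, and $\hat a>a$ if $\alpha=2$. Then, for some $a'<a$,
\begin{equation}\label{bil2}
\|Q^\pm(g,G)\|_{X_a^-}\leq C\|g\|_{X_{\hat a}^+}\|G\|_{\cM(m_{a'})}\leq C\|g\|_{X_{\hat a}^+}\|G\|_{X_a}.
\end{equation}
If $b$ is not normalized, the constants are multiplied by $\|b\|_{L^1}$.
\end{lemma}
\begin{proof}
Since $\theta\leq\pi/2$,
\begin{equation}\label{geom}
|v'-v|=|u|\sin\tfrac\theta2\leq|u|/\sqrt2\leq|u|\cos\tfrac\theta2=|v'-v_*|,\qquad|v'|\leq|v|\cos\tfrac\theta2+2|v_*|.
\end{equation}
Let $\eta\geq0$, with $\eta>0$ if $\alpha=2$. We claim that for some $\kappa_\eta<1$
\[
|v'|^\alpha\leq(1+\eta)|v|^\alpha+\kappa_\eta|v_*|^\alpha.
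\]
If $|v_*|\geq10|v|$, then $|v'|\leq|v|+|u|/\sqrt2\leq0.9|v_*|$. Otherwise we use $|v'|^2\leq|v|^2+|v_*|^2$ with $x=|v|^2/|v_*|^2\geq10^{-2}$, noting that $(1+x)^{\alpha/2}-(1+\eta)x^{\alpha/2}$ decreases strictly from the value $1$ at $x=0$. This proves the claim. For $\alpha=2$ and $\eta=0$ it holds with $\kappa_0=1$, and we set $\kappa=\kappa_0$ in all cases. Apply it to $v+ry$, $v_*+ry$ and minimize in $r$. Since \eqref{geom} also gives $|u|^\gamma\leq2\,\omega(v)^{1/p}\omega(v')^{1/p'}\omega(v_*)$, we find for $a'>\kappa_\eta a$
\begin{equation}\label{weights}
(m_{a,y}\,\omega^{-1/p'})(v')\,|u|^\gamma\leq C\,(m_{(1+\eta)a,y}\,\omega^{1/p})(v)\,m_{a'}(v_*).
\end{equation}

Fix $v_*$, and let $Pg$ be the image of $b\,d\sigma\,dg(v)$ under $(v,\sigma)\mapsto v'$. The operator $P$ commutes with rotations about $v_*$, and at fixed $\theta$ the distance to $v_*$ is multiplied by $\cos\frac\theta2$. Hence $P1=\int b\cos^{-d}\frac\theta2\,d\sigma$. So $P$ has norm at most $2^{d/2}\|b\|_{L^1}$ on $L^\infty$, on measures, and by interpolation on $L^p$. Minkowski's inequality in $v_*$ and \eqref{weights} give the bounds for $Q^+$. Those for $Q^-$ follow from $|\nu_G|\leq\omega\|G\|_\gamma$. The last inequality in \eqref{bil2} is H\"older's.
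\end{proof}

We now truncate the kernel, as in \cite{L,MV,GMM}. We use twice in this paper the fact that a smooth submersion pushes $C_c^\infty$ densities forward to $C_c^\infty$ densities.

\begin{lemma}[Splitting]\label{Lsplit}
Let $\varepsilon>0$, $a'>\kappa a$, and let $\mathcal G$ be bounded in $\cM(m_{a'})$. Each operator below can be written as $A+B$ with $\|Bg\|_{X_a^-}\leq\varepsilon\|g\|_{X_a^+}$.
\begin{itemize}
\item[(i)] $Q^+(\cdot,G)$ for $G\in\mathcal G$ and $p=1$, with $\|Ag\|_{X_a}\leq C\|G\|_0\|g\|_0$.
\item[(ii)] $Q^+(\cdot,G)$ for $G\in\mathcal G$ and any $p$, if $\mathcal G$ is uniformly integrable, with $\|Ag\|_{X_a}\leq C\|g\|_0$.
\item[(iii)] $Q^+(\cdot,M)$ and $Q(M,\cdot)$ for any $p$, with $A$ given by a kernel in $C_c^\infty(\R^{2d})$. Here $a<\frac12$ if $\alpha=2$.
\end{itemize}
The constant $C$ is uniform in $G$, and one splitting can be chosen for finitely many pairs $(a,p)$.
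\end{lemma}
\begin{proof}
First replace $b$ by a nonnegative $\tilde b\in C_c^\infty(0,1)$. Replace $G$ (or $M$) by $\tilde G=\chi G$, where $\chi$ is a smooth cutoff; in case (ii) take $\tilde G=\chi G\,1_{|G|\leq n}$. By Lemma \ref{Lbil}, with an exponent in $(\kappa a,a')$ in \eqref{bil1}, these changes cost at most $\varepsilon/2$ for suitable $\tilde b,\chi,n$. Fix them, and let $\delta\to0$ in what follows.

Consider the part $|u|>1/\delta$ of the kernel. For $Q^+(g,\tilde G)$ the velocity $v_*$ is bounded and $\theta$ is bounded below. So $m_{a,y}(v')=o(m_{a,y}(v))$ by \eqref{geom}, and \eqref{weights} holds with a constant $o(1)$. For $Q(\tilde G,g)$ only large $v_*$ contribute, and the last inequality of \eqref{bil2} gains a factor $o(1)$. What remains is supported in a fixed ball and has mass at most $C\|G\|_0\|g\|_0$. This proves (i).

In (ii) and (iii) the function $\tilde G$ is bounded. The part $|u|<\delta$ involves only bounded velocities and has norm $O(\delta^d)$ on measures and on $L^\infty$, hence on $L^p$. We may therefore replace $|u|^\gamma$ by $\Phi(|u|)$ with $0\leq\Phi\in C_c^\infty(0,\infty)$, and we call $A$ the resulting operator. For $u\neq0$ and $0<\theta<\pi$, the maps sending $(v,v_*,\sigma)$ to $(v',v)$ and to $(v',v_*)$ are submersions. Indeed, the derivatives of $v'$ in $\sigma$ span $\sigma^\perp$, while the gradients of $\sigma\cdot v'$ in $v_*$ and $v$ are $(\sigma\mp\hat u)/2\neq0$. So $A$ has a $C_c^\infty$ kernel when $\tilde G$ is smooth. In case (ii) its kernel is dominated by the one associated with $n\chi$.
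\end{proof}

The small part of the splitting is absorbed by the loss term.

\begin{lemma}\label{Lduh}
Let $\nu(t,v)$ be complex valued, with $|\exp(-\int_s^t\nu)|\leq C_oe^{-(\mu+c\omega)(t-s)}$ for $s\leq t$, where $c\leq1\leq C_o$. Let $B_t:X_a^+\to X_a^-$ have norm at most $c/(4C_o)$. For $g_0\in X_a$ and $S\in\cZ_a(T)$, the problem
\[
\partial_tg+\nu g=B_tg+S,\qquad g(0)=g_0,
\]
has a unique solution in $\cY_a(T)$, in the sense of Duhamel's formula, and
\[
\|g\|_{\cY_a(T)}\leq4C_oc^{-1}\big(\|g_0\|_{X_a}+\|S\|_{\cZ_a(T)}\big).
\]
If the hypotheses hold for two choices of $(a,p,\mu)$, the two solutions coincide.
\end{lemma}
\begin{proof}
If $B_t=0$, then $e^{\mu t}|g|\leq C_o\big(e^{-c\omega t}|g_0|+\int_0^te^{-c\omega(t-s)}e^{\mu s}|S|\,ds\big)$. H\"older's and Young's inequalities in time, at fixed $v$, give the estimate with constant $2C_o/c$. For measures one uses Fubini's theorem instead. The general case follows by a Neumann series, whose terms do not depend on $(a,p,\mu)$.
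\end{proof}

\section{Convergence towards equilibrium for measure solutions}
In this section $\alpha\in(0,1]$, $X=\cM(m_a)$ and $X^+=\cM(m_a\omega)$. For a fixed $C_o$, let $\cS$ be the set of solutions with
\begin{equation}\label{classS}
\sup_t\|F_t\|_{\cM(m_{2a})}\leq C_o.
\end{equation}
The first two subsections allow every $\gamma\in[0,2]$.

\subsection{Eternal solutions and uniform relaxation}
The following qualitative statement on two collisions takes the place of the $L^p$ estimates in \cite{Ab,LM2}. It holds for all $d$, $\gamma$ and $b$.

\begin{lemma}\label{Ltwo}
Let $E$ be a bounded continuous function. Then
\[
z=(v_1,v_2,v_3)\longmapsto\Gamma(z):=Q^+\big(E\,Q^+(\delta_{v_1},\delta_{v_2}),\delta_{v_3}\big)
\]
is a continuous map from $\{v_1\neq v_2\}$ to $L^1(\R^d)$.
\end{lemma}
\begin{proof}
Put $w=\frac12(v_1+v_2+|v_1-v_2|\sigma_1)$, and let $e_1,e_2$ be the directions of $v_1-v_2$ and $w-v_3$. Then $\Gamma(z)$ is the image of the density
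\[
\rho_z(\sigma_1,\sigma_2)=E(w)\,|v_1-v_2|^\gamma|w-v_3|^\gamma\,b(e_1\cdot\sigma_1)\,b(e_2\cdot\sigma_2)
\]
under $\Psi_z=\frac12(w+v_3+|w-v_3|\sigma_2)$. Approximating $b$ in $L^1$ by continuous functions, we see that $z\mapsto\rho_z\in L^1(\Sp\times\Sp)$ is continuous.

Fix $z_0$. Where $w\neq v_3$, the derivatives of $\Psi_{z_0}$ in $\sigma_2$ span $\sigma_2^\perp$. Its derivative in $\sigma_1$ along $e\perp\sigma_1$ has $\sigma_2$-component $\frac14|v_1-v_2|\,(\sigma_2+e_2)\cdot e$. Hence $\Psi_{z_0}$ is a submersion on the open set $U=\{w\neq v_3,\ \sigma_2+e_2\notin\R\sigma_1\}$, which has full measure. Choose $\rho\in C_c^\infty(U)$ with $\|\rho-\rho_{z_0}\|_{L^1}<\varepsilon$. The map $(z,\sigma_1,\sigma_2)\mapsto(z,\Psi_z)$ is a submersion near $\{z_0\}\times\operatorname{supp}\rho$. So, for $z$ near $z_0$, the image of $\rho$ under $\Psi_z$ is a compactly supported density depending smoothly on $z$. It is within $\|\rho-\rho_z\|_{L^1}$ of $\Gamma(z)$ in total variation. Since $\varepsilon$ is arbitrary, the lemma follows.
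\end{proof}

\begin{proposition}[Uniform relaxation]\label{Punif}
We have $\sup_{F\in\cS}\|F_t-M\|_X\to0$ as $t\to\infty$.
\end{proposition}
\begin{proof}
\textit{Compactness.} Let $F^n$ be solutions on $[-t_n,\infty)$ satisfying \eqref{classS}, with $t_n\to\infty$. They are tight and uniformly Lipschitz in time for $\|\cdot\|_0$. Along a subsequence they converge weakly, locally uniformly in $t$, to a family $(F_t)_{t\in\R}\subset\cP$ satisfying \eqref{classS}. The limit solves \eqref{HBE}, because $|u|^\gamma\int b\,\phi(v')d\sigma$ is continuous in $(v,v_*)$ for bounded continuous $\phi$. Also $\nu_{F^n}\to\nu_F$ locally uniformly.

A collision with $v\neq v_*$ creates no atom. So Lemma \ref{Lnu} gives
\[
\frac{d}{dt}F_t(\{v\})=-F_t(\{v\})\int_{v_*\neq v}|u|^\gamma dF_t(v_*)\leq-cF_t(\{v\}).
\]
Since $F_t(\{v\})\leq1$ on the whole real line, $F_t$ has no atoms.

Let $E^n_{s,t}=\exp(-\int_s^t\nu_{F^n})\leq e^{-c(t-s)}$. Two applications of Duhamel's formula give
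\[
F_0^n=\iint_{-T<r<s<0}E^n_{s,0}\,Q^+\big(E^n_{r,s}Q^+(F_r^n,F_r^n),F_s^n\big)\,dr\,ds+R^n,\qquad\|R^n\|_0\leq C(1+T)e^{-cT},
\]
and likewise for $F$. Replacing $E^n$ by its limit $E$ changes the integrand by $o(1)$ in norm. It then equals $E_{s,0}\int\Gamma\,d(F_r^n\otimes F_r^n\otimes F_s^n)$, with $\Gamma$ from Lemma \ref{Ltwo}. The measure $F_r\otimes F_r\otimes F_s$ does not charge $\{v_1=v_2\}$, and $\|\Gamma(z)\|_0$ grows polynomially. By Skorokhod's representation and \eqref{classS}, the integrand converges in norm to the one for $F$, which lies in $L^1$. Letting $n\to\infty$ and then $T\to\infty$, we get
\begin{equation}\label{strong}
F_0\in L^1,\qquad\|F_0^n-F_0\|_0\to0.
\end{equation}
The same reasoning applies to any sequence of time translates of $F$. Hence $\{F_t\}_{t\in\R}$ is relatively compact in $L^1$, and in particular uniformly integrable.

\textit{Boundedness of $F$.} Split $Q^+(\cdot,F_t)=A_t+B_t$ by Lemma \ref{Lsplit}(ii), for $p=1$ and $p=\infty$. On $[-T,\infty)$ write $F=g_1+g_2$, where
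\[
(\partial_t+\nu_F-B_t)g_1=A_tF_t,\quad g_1(-T)=0,\qquad(\partial_t+\nu_F-B_t)g_2=0,\quad g_2(-T)=F_{-T}.
\]
Lemma \ref{Lduh} with $p=\infty$, $\mu=0$ bounds $\|g_1(t)\|_{L^\infty}$ independently of $t$ and $T$. With $p=1$ and a small $\mu>0$ it gives $\|g_2(t)\|_0\leq Ce^{-\mu(t+T)}$. Letting $T\to\infty$, we find $\sup_t\|F_t\|_{L^\infty}<\infty$.

\textit{Identification of $F$.} Now $H(F_t)$ is bounded, so $\int_\R\mathcal D(F_t)dt<\infty$. Take $s_j\to-\infty$ such that $\mathcal D(F_{s_j})\to0$ and $F_{s_j}\to G$ in $L^1$ and a.e. By Fatou's lemma, $G'G_*'=GG_*$ a.e.\ on $\{b>0\}$. Inequality \eqref{sphere} of the Appendix, applied to $\sigma\mapsto G(V+r\sigma)G(V-r\sigma)$, extends this identity to a.e.\ $\sigma$. So $G=M$. The uniform bounds give $H(F_{s_j})\to H(M)$. Thus $H(F_t)\leq H(M)$ for all $t$, which forces $F_t=M$.

Applying \eqref{strong} to translates $F^n_{t_n+\cdot}$ of arbitrary elements of $\cS$, we conclude that $\sup_\cS\|h(t)\|_0\to0$. Finally, $\|h\|_X^2\leq\|h\|_0\|h\|_{\cM(m_{2a})}$.
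\end{proof}

\subsection{The linearized problem in real and complex time}
Near equilibrium we need a splitting with explicit constants. For $\vartheta\in(0,1)$ put $\mathfrak m(\vartheta)=\int_{\theta<\vartheta}b\,d\sigma$.

\begin{lemma}\label{Lexpl}
We have $K=A+B$, where, with $C$ independent of $\vartheta$,
\[
\|Bg\|_X\leq C(\mathfrak m(\vartheta)+\vartheta)\|g\|_{X^+},\qquad\|Ag\|_\cH\leq\exp(C\vartheta^{-6/\alpha})\|g\|_0.
\]
\end{lemma}
\begin{proof}
Let $K_1$ be the part of $K$ with $\theta\geq\vartheta$, let $R=\vartheta^{-3/\alpha}$, and set $Ag=K_1(g1_{|v|\leq R})$. By \eqref{bil2}, $K-K_1$ has norm at most $C\mathfrak m(\vartheta)$. Let $g$ be supported in $\{|v|>R\}$. In $Q^+(g,M)$, for $\theta\geq\vartheta$, \eqref{geom} gives $m_a(v')\leq Ce^{-c\vartheta^2R^\alpha}m_a(v)m_{2a}(v_*)$. In $Q(M,g)$, \eqref{bil2} gains a factor $e^{-cR^\alpha}$. Both factors are at most $C\vartheta$, which proves the bound on $B$.

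For $A$ it suffices to estimate $K_1\delta_w$ with $|w|\leq R$. We repeat the proof of Lemma \ref{Lbil} with $p=2$ and the weight $e^{|v|^2/4}$, using $|v'|^2\leq|v|^2+|v_*|^2$. In $Q^+(\delta_w,M)$ the fixed velocity is $v=w$, and distances to it are multiplied by $\sin\frac\theta2\geq\sin\frac\vartheta2$. This yields $\|K_1\delta_w\|_\cH\leq C\vartheta^{-d/2}e^{R^2}$.
\end{proof}

With $C_1$ a large constant, define
\[
\delta(\vartheta)=C_1(\mathfrak m(\vartheta)+\vartheta),\qquad\Sigma_\vartheta=\{\zeta\in\mathbb C\;|\;\Re\zeta>\delta(\vartheta)|\zeta|\}.
\]
We treat two cases together:
\[
\text{(a)}\ \ \zeta=1\text{ and }\lambda\text{ is admissible};\qquad\text{(b)}\ \ \zeta\in\Sigma_\vartheta,\ \delta(\vartheta)\leq\tfrac12\text{ and }\lambda=0.
\]
For continuous $g:[0,\infty)\to X$ let $N(g)=\sup_re^{\lambda r}\|g(r)\|_X+|\zeta|\int_0^\infty\|g(r)\|_{X^+}dr$.

\begin{lemma}\label{Llin}
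If $\Pi g_0=0$ and $\Pi S=0$, the problem $\partial_rg=\zeta(Lg+S)$, $g(0)=g_0$, has a unique solution with
\[
N(g)\leq C_*\Big(\|g_0\|_X+|\zeta|\int_0^\infty e^{\lambda r}\|S\|_X\,dr\Big)
\]
whenever the right side is finite. The same holds on bounded intervals. In case (b) one can take $C_*=\exp(C\vartheta^{-6/\alpha})$, and the solution operator is holomorphic in $\zeta$.
\end{lemma}
\begin{proof}
For the estimate we may rescale $r$ so that $|\zeta|=1$. In case (a) we have $\nu_M\geq\lambda+c\omega$ because $\lambda<\nu_0$, and we fix a small $\vartheta$ in Lemma \ref{Lexpl}. In case (b) we have $\Re\zeta\,\nu_M\geq c\delta(\vartheta)\omega$. If $C_1$ is large, Lemma \ref{Lduh} with $p=1$, $\mu=\lambda$ applies in both cases to
\[
\partial_rg_1+\zeta\nu_Mg_1=\zeta(Bg_1+S),\qquad g_1(0)=g_0.
\]
It bounds $\sup_re^{\lambda r}\|g_1\|_X+\int e^{\lambda r}\|g_1\|_{X^+}dr$ by the data, with constant $C$ in case (a) and $C/\delta(\vartheta)$ in case (b). Using the self-adjoint semigroup on $\cH\subset X^+$, put
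\[
g_2(r)=\zeta\int_0^re^{\zeta(r-r')L}Ag_1(r')\,dr'.
\]
Then $g=g_1+g_2$ solves the problem. The conservation laws give $\Pi g=0$, so $g=(1-\Pi)g_1+(1-\Pi)g_2$. Moreover,
\[
\|(1-\Pi)g_2(r)\|_\cH\leq\int_0^re^{-\lambda_0\Re\zeta\,(r-r')}\|Ag_1(r')\|_\cH\,dr'.
\]
Since $\lambda\leq\lambda_0\Re\zeta$, this and Lemma \ref{Lexpl} prove the estimate. For uniqueness, if $g_0=0$ and $S=0$, then Lemma \ref{Lduh} with source $\zeta Ag$ gives $\|g(r)\|_X\leq C\int_0^r\|g\|_X$. Finally, $g$ is built from $e^{-\zeta r\nu_M}$ and $e^{\zeta rL}(1-\Pi)$ by integrals and a Neumann series that converge locally uniformly in $\zeta$. So it is holomorphic in $\zeta$.
\end{proof}

The nonlinear term is handled by a fixed point in the same norm.

\begin{proposition}\label{Plocal}
There is $c>0$ such that the following holds for $F\in\cS$ with $\|h(0)\|_X\leq cC_*^{-2}$. In case (a), $\|h(t)\|_X\leq2C_*e^{-\lambda t}\|h(0)\|_X$. In case (b), $h$ extends to a holomorphic function from $\Sigma_\vartheta$ to the unit ball of $X$.
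\end{proposition}
\begin{proof}
By \eqref{bil2}, $|\zeta|\int e^{\lambda r}\|Q(g,\tilde g)\|_Xdr\leq CN(g)N(\tilde g)$. Also $\Pi Q(g,g)=0$. By Lemma \ref{Llin}, the Picard iteration for
\[
\partial_rg=\zeta\big(Lg+Q(g,g)\big),\qquad g(0)=h(0),
\]
is a contraction of the ball $N(g)\leq2C_*\|h(0)\|_X\leq1$, uniformly in $\zeta$. Let $g_\zeta$ be the fixed point; in case (b) it is holomorphic in $\zeta$. For real $\zeta>0$, let $N_\tau$ be the norm $N$ of $r\mapsto h(\zeta r)$ on $[0,\tau]$. By \eqref{classS} it is finite and continuous in $\tau$, and $N_\tau\leq C_*(\|h(0)\|_X+CN_\tau^2)$. So this function stays in the ball, and $h(\zeta r)=g_\zeta(r)$. This gives (a), and $\zeta\mapsto g_\zeta(1)$ is the extension in (b).
\end{proof}

Propositions \ref{Punif} and \ref{Plocal} together show that for every admissible $\lambda$
\begin{equation}\label{decayS}
\|h(t)\|_X\leq Ce^{-\lambda t},\qquad t\geq0,\quad F\in\cS.
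\end{equation}

\subsection{Exponential convergence}
From here to the end of Section 4 we take $\gamma\in(0,2]$, $\alpha=\gamma/2$ and $a=1$. By (F2) there is one $C_o$ such that $F_{1+\cdot}\in\cS$ for all $F_0\in\cP$. It remains to cross the initial layer with a linear bound.

\begin{lemma}\label{Lshort}
For all $F_0\in\cP$ we have $\sup_{t\leq2}\|h(t)\|_2+\|h(2)\|_X\leq C\|h(0)\|_2$.
\end{lemma}
\begin{proof}
The negative part $h_-$ of $h$ is a function, and $0\leq M-h_-\leq F$. Since $\int\la v\ra^2dh=0$,
\begin{equation}\label{neg}
\|h\|_2=2\|h_-\|_2\leq C\|h\|_0^{1/2}.
\end{equation}
Monotonicity gives $Q^+(F,F)\geq\nu_MM-Q^+(h_-,M)-Q^+(M,h_-)$. The equation for the absolutely continuous part of $F$ then yields, for a.e.\ $v$,
\[
\partial_th_-\leq-\nu_Mh_-+2|\nu_h|M+Q^+(h_-,M)+Q^+(M,h_-).
\]
Integrate against $\la v\ra^2$. By conservation of energy, the last two terms contribute
\[
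\iint|u|^\gamma\big(\la v\ra^2+\la v_*\ra^2\big)h_-(v)M(v_*)\,dv\,dv_*\leq\int\nu_M\la v\ra^2h_-\,dv+C\|h_-\|_\gamma.
\]
As $|\nu_h|\leq\omega\|h\|_2$, we get $\frac d{dt}\|h\|_2\leq C\|h\|_2$. This is the first bound.

On $[1,2]$ we use the equation
\begin{equation}\label{eqh}
\partial_th+\nu_Fh=Q^+(h,F)+Q(M,h).
\end{equation}
Lemmas \ref{Lnu} and \ref{Lsplit}(i), (iii) give $\frac d{dt}\|h\|_X\leq-c\|h\|_{X^+}+C\|h\|_0$. Let $\eta=\sup_{t\leq2}\|h\|_0$, which we may assume positive, and $Y=\|h\|_X/\eta$. At least half of $\|h\|_X$ comes from the set $\{m_1>Y/2\}$, and $\omega=(\log m_1)^2$. Hence $Y'\leq-\frac c2Y\log^2(Y/2)+C$ when $Y\geq2$. Since $\int^\infty dY/(Y\log^2Y)<\infty$, $Y(2)$ is bounded independently of $Y(1)$.
\end{proof}

We can now prove the first main result.

\begin{theorem}[Exponential relaxation]\label{Tupper}
Let $d\geq2$, $\gamma\in(0,2]$, $b\in L^1(\Sp)$, and let $\lambda$ satisfy \eqref{adm}. There is $C=C(d,\gamma,b,\lambda)$ such that for every $F_0\in\cP$
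\[
\|F_t-M\|_2\leq Ce^{-\lambda t}\|F_0-M\|_2,\qquad t\geq0.
\]
For $t\geq2$ the left side may be replaced by $\int e^{\la v\ra^{\gamma/2}}d|F_t-M|$. The estimate is false for every $\lambda>\lambda_0$.
\end{theorem}
\begin{proof}
Lemma \ref{Lshort} covers $t\leq2$. If $\|h(0)\|_2$ is below a fixed threshold, we continue from $t=2$ with Proposition \ref{Plocal}(a). Otherwise we use \eqref{decayS}.

Conversely, suppose that \eqref{upper} holds with some rate $\lambda$. Take $F_0=M+\varepsilon g$, with $g/M$ bounded and $\Pi g=0$. By (F3), Proposition \ref{Plocal} and Lemma \ref{Llin}, $h(t)=\varepsilon e^{tL}g+O(\varepsilon^2)$ in $X$. Hence
\begin{equation}\label{linbound}
\|e^{tL}g\|_2\leq Ce^{-\lambda t}\|g\|_2.
\end{equation}
These $g$ are dense in $(1-\Pi)\cH$, so \eqref{linbound} holds on that space. Testing against $g/M$ gives $\la e^{tL}g,g\ra_\cH=O(e^{-\lambda t})$ for a dense set of $g$. The spectral theorem then gives $\lambda\leq\lambda_0$.
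\end{proof}

\section{Lower bound on the rate of relaxation}
A nonzero bounded holomorphic function on a half-plane cannot decay faster than exponentially along the real axis. On a smaller sector it can. We therefore use all the sectors $\Sigma_\vartheta$ at once; condition \eqref{logb} ensures that their apertures tend to $\pi$ quickly enough.

\begin{theorem}[Exponential lower bound]\label{Tlower}
Let $d\geq2$, $\gamma\in(0,2]$, and let $b$ satisfy \eqref{logb}. There is $C=C(d,\gamma,b)$ such that for every $F_0\in\cP$
\[
\|F_t-M\|_0\geq\big(\tfrac14\|F_0-M\|_0\big)^{C(1+t)},\qquad t\geq0.
\]
\end{theorem}
\begin{proof}
Put $\vartheta_n=2^{-\alpha n/12}$ and $\delta_n=\delta(\vartheta_n)$. By \eqref{logb}, $\sum\delta_n<\infty$. We only use those $n$ with $\delta_n\leq\frac12$. By \eqref{decayS}, the smallness condition of Proposition \ref{Plocal}(b) for $\vartheta_n$ holds at time $T_n=C_22^{n/2}$, with $C_2$ independent of $n$ and $F_0$. So $h$ extends holomorphically to $T_n+\Sigma_{\vartheta_n}$. Any two of these sectors meet in a convex set containing a real half-line, hence the extensions agree. Thus $h$ is holomorphic, with $\|h\|_X\leq1$, on
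\[
\mathcal O=\bigcup_n\{\Re z>T_n+2\delta_n|\Im z|\}\subset\bigcup_n(T_n+\Sigma_{\vartheta_n}).
\]

Let $\Lambda=4(C_2+8)$, choose $n_0$ with $\Lambda\sum_{n\geq n_0}(2^{-n/2}+\delta_n)\leq1$, and define
\[
\Phi(z)=z+T_{n_0}+2^{n_0+1}+\Lambda\sum_{n\geq n_0}\big(2^{n/2}+2^n\delta_n\big)\frac z{z+2^n},\qquad\Re z>0.
\]
Each fraction has modulus at most $2^{-n}|z|$, so $|\Im\Phi(z)|\leq2|z|$. Its real part is positive, and is at least $\frac14$ when $|z|\geq2^n$. If $2^n\leq|z|<2^{n+1}$ with $n\geq n_0$, then
\[
\Re\Phi(z)>C_22^{n/2}+8\cdot2^n\delta_n\geq T_n+2\delta_n|\Im\Phi(z)|.
\]
If $|z|<2^{n_0}$, then $\Re\Phi(z)>T_{n_0}+|\Im\Phi(z)|$. So $\Phi$ maps the right half-plane into $\mathcal O$. Moreover $\Phi(x)\geq x+2$ for $x>0$.

The function $U=\log\|h\circ\Phi\|_X$ is subharmonic and nonpositive. Fix $t>1$ and let $\varepsilon_t=\sup_{x\geq t}\|h(\Phi(x))\|_X\leq1$. Theorem \ref{Tupper}, started at time $t$, and \eqref{neg} give $\varepsilon_t\leq C\|h(t)\|_0^{1/2}$. In the half-plane slit along $[t,\infty)$, the harmonic measure of the slit is $\frac2\pi\Re\arcsin(z/t)$, which is at least $2/(\pi t)$ at $z=1$. The two-constants theorem gives $U(1)\leq\frac2{\pi t}\log\varepsilon_t$. With $t_1=\Phi(1)$, which does not depend on $F_0$, we obtain
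\[
\|h(t)\|_0\geq c\,\|h(t_1)\|_0^{\pi t},\qquad t>1.
\]
On the bounded interval $[0,t_1]$ we use \cite[Theorem 1.7]{LM2}. For all integrable $b$ and $\gamma\in(0,2]$ it gives $\|h(t)\|_0\geq c\,(\|h(0)\|_0/4)^C$ there, with $c,C$ depending only on $d,\gamma,t_1$. Since $\|h(0)\|_0/4\leq\frac12$, the constants $c$ can be absorbed in the exponent.
\end{proof}

\section{Exponentially-tailed regularity without loss}
Let now $\gamma\in[0,2]$, $\alpha\in(0,2]$, $a>0$ and $p\in[1,\infty]$. Let $f$ be a solution with $\|f_0\|_{L^p(m_a)}\leq C_o$. When $\alpha=2$, and only then, we also assume
\begin{equation}\label{gauss}
\sup_{t\geq0}\|f_t\|_{L^1(m_{\bar a})}\leq C_o\qquad\text{for some }\bar a>a.
\end{equation}
Fix an admissible $\lambda$ and $\mu\in(\lambda,\nu_0)$. By (F3) and \eqref{decayS}, used with the exponent $\min\{\alpha,1\}$ and a small coefficient,
\begin{equation}\label{base}
\|h(t)\|_2\leq Ce^{-\lambda t}.
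\end{equation}
In particular \eqref{gauss} forces $\bar a<\frac12$, by Fatou's lemma. We have $\nu_f\geq c\omega$ by Lemma \ref{Lnu}, and \eqref{base} gives $\nu_f\geq\mu+c\omega$ after a fixed time. So $\nu_f$ satisfies the hypothesis of Lemma \ref{Lduh}. We write
\[
e_T=e^{(\mu-\lambda)T},\qquad[g]_a=\sup_{T<\infty}e_T^{-1}\|g\|_{\cY_a(T)}.
\]
Note that $\|g(t)\|_{X_a}\leq[g]_ae^{-\lambda t}$ and $\|e^{(\mu-\lambda)t}\|_{L^p(0,T)}\leq Ce_T$.

\subsection{Lebesgue norms}
For $\alpha<2$, the inequality $\kappa<1$ lets us recover the coefficient lost in (F3).

\begin{proposition}\label{PLp}
Under the above hypotheses, $[h]_a\leq C$.
\end{proposition}
\begin{proof}
Suppose first that $f$ is bounded in $L^1(m_{a'})$ for some $a'>\kappa a$. If $p>1$, then $f_0$ has finite entropy, so $\{f_t\}$ is uniformly integrable by (F4). Lemma \ref{Lsplit} turns \eqref{eqh} into
\[
\partial_th+\nu_fh=B_th+S,\qquad\|S\|_{X_a}\leq C\|h\|_0\leq Ce^{-\lambda t}.
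\]
We make $B_t$ small both for $(a,p)$ and for $(a_1,1)$, where $a_1$ is so small that $h$ belongs to the corresponding space $\cY_{a_1}(T)$, by (F3). Lemma \ref{Lduh} then shows that $h\in\cY_a(T)$ and $[h]_a\leq C$.

For $\alpha=2$ the supposition is \eqref{gauss}. For $\alpha<2$, note that $f_0\in L^1(m_{a''})$ for all $a''<a$. What we just proved, with $p=1$, upgrades a uniform bound in $L^1(m_{a'})$ to one in $L^1(m_{a''})$ for any $a''<\min\{a'/\kappa,a\}$. Starting from (F3), finitely many steps reach an exponent larger than $\kappa a$.
\end{proof}

\subsection{Sobolev norms}
The inductive step is an estimate for one finite difference.

\begin{lemma}\label{Ldiff}
Let $\hat a=a$ if $\alpha<2$, and $a<\hat a<\bar a$ if $\alpha=2$. Suppose that $[\partial^\beta h]_{\hat a}\leq C$ for $|\beta|\leq k$, with the weight $m_{\hat a}$. Then, for $|\beta|=k$ and $|y|\leq1$, with the weight $m_{a,y}$,
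\[
[D_y\partial^\beta h]_a\leq C\,\Omega,\qquad\Omega:=|y|+\|D_y\partial^\beta h(0)\|_{L^p(m_{a,y})}.
\]
\end{lemma}
\begin{proof}
By the definition of $m_{a,y}$,
\begin{equation}\label{transl}
\|\tau_yg\|_{L^p(m_{a,y})}\leq\|g\|_{L^p(m_a)},\qquad\|D_yg\|_{L^p(m_{a,y})}\leq|y|\,\|\nabla g\|_{L^p(m_a)},
\end{equation}
and the same holds up to a constant with the extra weight $\omega^{1/p}$. In particular, $g=D_y\partial^\beta h$ already belongs to $\cY_a(T)$. As $Q$ commutes with translations, it obeys the Leibniz rule, and
\[
D_yQ(g_1,g_2)=Q(D_yg_1,g_2)+Q(\tau_yg_1,D_yg_2)=Q(g_1,D_yg_2)+Q(D_yg_1,\tau_yg_2).
\]
Applying $D_y\partial^\beta$ to $\partial_th=Lh+Q(h,h)$, we find
\begin{equation}\label{eqg}
\partial_tg+\nu_fg=Kg+Q^+(g,h)+Q(\tau_yh,g)+S.
\end{equation}
Here $S$ is a finite sum of terms $Q(g_1,g_2)$ whose entries are derivatives of $h$ or $M$ of order at most $k$, possibly translated by $y$. At least one entry comes from $h$. Exactly one entry carries $D_y$, and if that entry comes from $h$, its order is less than $k$. So \eqref{bil2}, \eqref{transl} and the hypothesis give $\|S\|_{\cZ_a(T)}\leq C|y|e_T$.

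\textit{Case $p=1$.} Split $K$ by Lemma \ref{Lsplit}(iii). Moving $D_y\partial^\beta$ onto the smooth kernel gives $\|Ag\|_{X_a}\leq C|y|\,\|h\|_0$. Split $Q^+(\cdot,h)$ by Lemma \ref{Lsplit}(i), and estimate $Q(\tau_yh,g)$ by \eqref{bil2}. Lemma \ref{Lduh} yields
\[
\|g\|_{\cY_a(T)}\leq C\Omega\,e_T+C\int_0^T\|h(t)\|_{\cM(m_{\hat a}\omega)}\|g\|_{\cY_a(t)}\,dt.
\]
The coefficient in the integral is integrable on $(0,\infty)$, because $[h]_{\hat a}\leq C$. Gronwall's lemma concludes this case.

\textit{Case $p>1$.} Let $a'<a$ be as in \eqref{bil2}. By H\"older's inequality the hypothesis holds with $p=1$ and any coefficient smaller than $\hat a$. The first case therefore gives $\|g(t)\|_{\cM(m_{a'})}\leq C\Omega e^{-\lambda t}$. Write the right side of \eqref{eqg} as $Q^+(g,f)+Q(M+\tau_yh,g)+S$, and split $Q^+(\cdot,f_t)=A_t+B_t$ by Lemma \ref{Lsplit}(ii). By \eqref{bil2},
\[
\|A_tg\|_{\cZ_a(T)}+\|Q(M+\tau_yh,g)\|_{\cZ_a(T)}\leq C\Omega\,e_T,
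\]
and Lemma \ref{Lduh} finishes the proof.
\end{proof}

\begin{theorem}[Propagation and relaxation of exponentially-tailed regularity]\label{Treg}
Let $d\geq2$, $\gamma\in[0,2]$, $b\in L^1(\Sp)$, and let $\lambda$ satisfy \eqref{adm}. Let $s\geq0$, $p\in[1,\infty]$, $\alpha\in(0,2]$, $a>0$, and let $f_0\in\cP$ satisfy $\|f_0\|_{W^{s,p}(m_a)}\leq C_o$. If $\alpha=2$, assume also \eqref{gauss}. Then
\[
\|f_t-M\|_{W^{s,p}(m_a)}\leq Ce^{-\lambda t},\qquad t\geq0,
\]
where $C$ depends on $f_0$ only through $C_o$ (and $\bar a$).
\end{theorem}
\begin{proof}
The case $s=0$ is Proposition \ref{PLp}. Let $s>0$ and $k=\lceil s\rceil-1$. If $\alpha<2$, put $a_0=\dots=a_{k+1}=a$. If $\alpha=2$, use on balls $\mathcal B$ of diameter one the Gagliardo--Nirenberg inequality
\[
\|f_0\|_{W^{k,p}(\mathcal B)}\leq C\|f_0\|_{W^{s,p}(\mathcal B)}^{1-\eta}\|f_0\|_{L^1(\mathcal B)}^\eta,
\]
valid for a small $\eta>0$. For the ball centered at $x$, the right side is at most a constant times $\exp\big(-(a+\eta(\bar a-a))|x|^2+C|x|\big)$. So $f_0$ is bounded in $W^{k,p}(m_{a_0})$ for some $a_0\in(a,\bar a)$, and we choose $a_0>a_1>\dots>a_{k+1}=a$.

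Proposition \ref{PLp} gives $[h]_{a_0}\leq C$. Suppose that $[\partial^\beta h]_{a_j}\leq C$ for $|\beta|\leq j$, where $j\leq k$, and apply Lemma \ref{Ldiff} with the coefficients $a_j$, $a_{j+1}$. If $j+1\leq s$, then $\Omega\leq C|y|$ by \eqref{transl}. Dividing by $|y|$ and letting $y\to0$ gives the bound at order $j+1$. This settles integer $s$. For noninteger $s$, at the step $j=k$ we multiply the estimate by $|y|^{k-s}$ and take its norm in $L^p(|y|^{-d}dy)$.

When $p=1$, the derivatives obtained as limits are at first only measures. Lemma \ref{Ldiff}, with a smaller coefficient, shows that $\|D_y\partial^\beta h(t)\|_0\to0$ as $y\to0$ for $|\beta|\leq s$. Hence they are functions.
\end{proof}

\begin{remark}
By (F3), every datum with a Gaussian tail satisfies \eqref{gauss} once $a$ is taken small enough. Conversely, the conclusion of Theorem \ref{Treg} bounds $f$ in $L^1(m_{a'})$ for all $a'<a$. So \eqref{gauss} is optimal except possibly for one value of $a$.
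\end{remark}

\section{Appendix}
\subsection{The spectral gap}
For $\int\omega\phi^2M<\infty$ let
\[
\mathcal E(\phi)=\frac14\iiint|u|^\gamma b\,MM_*(\phi'+\phi_*'-\phi-\phi_*)^2\,d\sigma\,dv_*\,dv .
\]
On $\cH$, $-L$ is the self-adjoint operator associated with the closure of the form $M\phi\mapsto\mathcal E(\phi)$. Thus $\lambda_0$ is the infimum of $\mathcal E(\phi)/\int\phi^2M$ over $\phi\neq0$ with $\Pi(M\phi)=0$.

\begin{lemma}\label{gap}
We have $0<\lambda_0\leq\nu_0$, and
\[
\frac{\lambda_0}{\nu_0}\leq2^{\frac\gamma2-1}\frac{(d+\gamma)(d+\gamma+2)}{d(d+2)}\int_{\Sp}b\sin^2\theta\,d\sigma.
\]
In particular $\lambda_0$ is admissible if $\gamma=0$, if $\gamma\leq1$ and $d\geq5$, and for hard spheres in $\R^3$.
\end{lemma}
\begin{proof}
The operator with kernel $b(\sigma\cdot\sigma')$ is compact on $L^2(\Sp)$. Its eigenvalue on spherical harmonics of degree $\ell\geq1$ is $\int b\,P_\ell(\cos\theta)d\sigma<1$, where $P_\ell$ is the Gegenbauer polynomial with $P_\ell(1)=1$. Hence, for some $c_b>0$,
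\begin{equation}\label{sphere}
\iint b(\sigma\cdot\sigma')|\psi(\sigma)-\psi(\sigma')|^2d\sigma\,d\sigma'\geq c_b\iint|\psi(\sigma)-\psi(\sigma')|^2d\sigma\,d\sigma'.
\end{equation}
Taking $\psi(\sigma)=\phi(V+r\sigma)+\phi(V-r\sigma)$, we bound $\mathcal E$ from below by a multiple of the form with constant angular kernel. The latter has a positive gap \cite{BM}, so $\lambda_0>0$.

For $\phi\geq0$ we have $\mathcal E(\phi)\leq\int\nu_M\phi^2M+\iint|u|^\gamma\phi\phi_*MM_*$. Normalized indicators of balls shrinking to the origin give $\lambda_0\leq\nu_0$. Finally, take $\phi=|v|^4-2(d+2)|v|^2+d(d+2)$, for which $\int\phi^2M=8d(d+2)$. With $V=(v+v_*)/2$,
\[
\phi'+\phi_*'-\phi-\phi_*=2|u|^2\big((V\cdot\sigma)^2-(V\cdot\hat u)^2\big).
\]
Gaussian integration gives $\mathcal E(\phi)=2^{2+\gamma/2}(d+\gamma)(d+\gamma+2)\,\nu_0\int b\sin^2\theta\,d\sigma$.
\end{proof}

\subsection{A kernel for which the endpoint rate fails}
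The example is a higher dimensional version of the very hard particle kernel of Ernst and Hendriks \cite{EH}. It shows that the condition $\lambda<\nu_0$ cannot be omitted from Theorem \ref{Tupper}.

\begin{proposition}\label{threshold}
Let $d=6$, $\gamma=2$, and let $b$ be proportional to $\sin\theta$. Then $\lambda_0=\nu_0=6$, and \eqref{upper} is false for $\lambda=\lambda_0$.
\end{proposition}
\begin{proof}
Here $\nu_M=d+|v|^2$. The map $g\mapsto p(z)=e^{-|z|^2/2}\int e^{z\cdot v}g\,dv$ is unitary from $\cH$ onto Fock space. There $\partial_j$ is the adjoint of $z_j$, and $v_j$ acts as $z_j+\partial_j$. For polynomial $p$, Bobylev's identity \cite{B1} gives
\begin{gather*}
Lp(z)=\int b(\hat z\cdot\sigma)\big[q(z^+,z^-)-q(z,0)\big]d\sigma,\qquad z^\pm=\tfrac12(z\pm|z|\sigma),\\
q(z_1,z_2)=(|z_1-z_2|^2+2d)(p_1+p_2)+2(z_1-z_2)\cdot(\nabla p_1-\nabla p_2)+\Delta p_1+\Delta p_2,
\end{gather*}
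where $p_i=p(z_i)$. Let $x=|z^\pm|/|z|$, with a random sign and with $\sigma$ distributed according to $b$. Then $x$ is the cosine of the angle between $z^\pm$ and $z$, and its density on $(0,1)$ is proportional to $x^{d-1}(1-x^2)^{d/2-1}$. For $d=6$,
\[
\E x^k=\frac{480}{(k+6)(k+8)(k+10)}.
\]

Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$, and let $N=2n+\ell$. The polynomials $|z|^{2n}Y$ with $n+\ell\geq2$ span $(1-\Pi)\cH$. Put
\[
\mu_n=1-2\E[x^NP_\ell(x)],\qquad r_n=2\E[(1-x^2)x^{N-1}P_\ell'(x)],\qquad c_n^2=2n(2n+2\ell+d-2).
\]
We have $|z^+-z^-|=|z|$, $z^+\perp z^-$ and $\Delta(|z|^{2n}Y)=c_n^2|z|^{2n-2}Y$. By the Funk--Hecke formula, $-L$ acts on the normalized $|z|^{2n}Y$ as the Jacobi matrix
\[
J_{n,n}=2(N+d)\mu_n+2r_n,\qquad J_{n,n+1}=c_{n+1}\mu_n.
\]
The term $2r_n$ comes from the products $z^\mp\cdot\nabla p(z^\pm)$. Since $J_{n,n+1}=O(n)$, the matrix is essentially self-adjoint by Carleman's criterion. For $n+\ell\geq2$ we have $x^{N-2}P_\ell(x)\leq x^2$. Hence $\mu_n>0$ and $\mu_{n-1}\geq0$, where $\mu_{-1}$ is defined by the same formula. An integration by parts in $x$ gives
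\[
d(1-\mu_n)=(N+d-2)(\mu_n-\mu_{n-1})+r_n.
\]
Combine this with $c_{n+1}^2=(N+2)(N+d)-\ell(\ell+d-2)$ and
\[
2c_{n+1}|\xi_n\xi_{n+1}|\leq\frac{c_{n+1}^2}{N+d}\,\xi_n^2+(N+d)\,\xi_{n+1}^2.
\]
For finitely supported $\xi$ we obtain
\[
\la(J-d)\xi,\xi\ra\geq\sum_nW_n\xi_n^2,\qquad W_n=r_n+\mu_n\frac{\ell(\ell+4)}{N+6}.
\]

We check that $W_n\geq0$. If $\ell\leq2$, then $P_\ell'\geq0$ on $[0,1]$. If $n=0$ and $\ell\in\{3,4\}$, then $P_\ell'$ is a positive multiple of $8x^2-1$ or of $x(10x^2-3)$. In these two cases $r_0>0$, because the mean of $x^2$ with the extra weight $(1-x^2)x^2$ or $(1-x^2)x^4$ is at least $\frac12$. In all other cases $N\geq5$. Then $\mu_n\geq1-2\E x^5>\frac12$, while $|P_\ell'|\leq\ell(\ell+4)/5$ gives
\[
|r_n|\leq\frac{12\,\ell(\ell+4)}{5(N+5)}\,\E x^{N+1}\leq\frac37\,\frac{\ell(\ell+4)}{N+5}\leq\frac12\,\frac{\ell(\ell+4)}{N+6}.
\]
Therefore $\lambda_0=d=\nu_0$.

For $\ell=0$ we have $W_n=0$, and the sequence $\xi_{n+1}=-c_{n+1}\xi_n/(2n+d)$, $n\geq2$, solves $J\xi=d\xi$. It is square summable, since $\xi_n^2$ is proportional to $1/((n+1)(n+2))$. Extended to $n\geq0$, it satisfies $c_n\xi_{n-1}+(4n+d)\xi_n+c_{n+1}\xi_{n+1}=0$ for $n\geq1$. The left side represents multiplication by $|v|^2$, so the extended sequence represents a multiple of $|v|^{-2}M$. Thus the radial eigenspace of $L$ for the eigenvalue $-d$ is spanned by $g_*=(1-\Pi)(|v|^{-2}M)$. For radial $g\in(1-\Pi)\cH$, the spectral theorem gives
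\[
e^{dt}e^{tL}g\longrightarrow\frac{g_*}{\|g_*\|_\cH^2}\int\frac{g(v)}{|v|^2}\,dv\qquad\text{in }\cH.
\]
If \eqref{upper} held with $\lambda=d$, then \eqref{linbound} would imply $|\int g|v|^{-2}dv|\leq C\|g\|_2$. This fails for $g=(1-\Pi)(\varepsilon^{-d}1_{|v|<\varepsilon})$ as $\varepsilon\to0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ab} F. Abrahamsson, \emph{Strong $L^1$ convergence to equilibrium without entropy conditions for the Boltzmann equation}, Comm. Partial Differential Equations 24 (1999).
\bibitem{ACGM} R. Alonso, J. A. Ca\~nizo, I. M. Gamba, C. Mouhot, \emph{A new approach to the creation and propagation of exponential moments in the Boltzmann equation}, Comm. Partial Differential Equations 38 (2013).
\bibitem{ACG} R. Alonso, E. Carneiro, I. M. Gamba, \emph{Convolution inequalities for the Boltzmann collision operator}, Comm. Math. Phys. 298 (2010).
\bibitem{AG1} R. Alonso, I. M. Gamba, \emph{Propagation of $L^1$ and $L^\infty$ Maxwellian weighted bounds for derivatives of solutions to the homogeneous elastic Boltzmann equation}, J. Math. Pures Appl. 89 (2008).
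\bibitem{AG2} R. Alonso, I. M. Gamba, \emph{The Boltzmann equation for hard potentials with integrable angular transition: coerciveness, exponential tails rates, and Lebesgue integrability}, arXiv:2211.09188.
\bibitem{AGT} R. Alonso, I. M. Gamba, M. Taskovi\'c, \emph{Exponentially-tailed regularity and decay rate to equilibrium for the Boltzmann equation}, arXiv:1711.06596.
\bibitem{Ar} L. Arkeryd, \emph{Stability in $L^1$ for the spatially homogeneous Boltzmann equation}, Arch. Rational Mech. Anal. 103 (1988).
\bibitem{BM} C. Baranger, C. Mouhot, \emph{Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials}, Rev. Mat. Iberoamericana 21 (2005).
\bibitem{B1} A. V. Bobylev, \emph{The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules}, Soviet Sci. Rev. Sect. C 7 (1988).
\bibitem{B2} A. V. Bobylev, \emph{Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems}, J. Statist. Phys. 88 (1997).
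\bibitem{EH} M. H. Ernst, E. M. Hendriks, \emph{An exactly solvable non-linear Boltzmann equation}, Phys. Lett. A 70 (1979).
\bibitem{GPV} I. M. Gamba, V. Panferov, C. Villani, \emph{Upper Maxwellian bounds for the spatially homogeneous Boltzmann equation}, Arch. Ration. Mech. Anal. 194 (2009).
\bibitem{GMM} M. P. Gualdani, S. Mischler, C. Mouhot, \emph{Factorization of non-symmetric operators and exponential $H$-theorem}, M\'em. Soc. Math. Fr. 153 (2017).
\bibitem{L} P.-L. Lions, \emph{Compactness in Boltzmann's equation via Fourier integral operators and applications I}, J. Math. Kyoto Univ. 34 (1994).
\bibitem{LM1} X. Lu, C. Mouhot, \emph{On measure solutions of the Boltzmann equation, part I: moment production and stability estimates}, J. Differential Equations 252 (2012). Numbering as in arXiv:1102.0373.
\bibitem{LM2} X. Lu, C. Mouhot, \emph{On measure solutions of the Boltzmann equation, part II: rate of convergence to the equilibrium}, J. Differential Equations 258 (2015). Numbering as in arXiv:1306.0764.
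\bibitem{Mo} C. Mouhot, \emph{Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials}, Comm. Math. Phys. 261 (2006).
\bibitem{MV} C. Mouhot, C. Villani, \emph{Regularity theory for the spatially homogeneous Boltzmann equation with cut-off}, Arch. Ration. Mech. Anal. 173 (2004).
\bibitem{PT} M. Pavi\'c-\v{C}oli\'c, M. Taskovi\'c, \emph{Propagation of stretched exponential moments for the Kac equation and Boltzmann equation with Maxwell molecules}, Kinet. Relat. Models 11 (2018).
\bibitem{V} C. Villani, \emph{A review of mathematical topics in collisional kinetic theory}, Handbook of Mathematical Fluid Dynamics, Vol. I, North-Holland, 2002.
\end{thebibliography}

\end{document}
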